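# Quantitative Hennessy-Milner Theorems beyond Kantorovich Functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantitative Hennessy-Milner theorem states that behavioural distance is witnessed by modal formulas. In the two-valued setting, every finitary set functor admits such a theorem. On metric spaces, the known general theorems also require the functor to be Kantorovich or, equivalently, to preserve isometries. We determine what happens without this hypothesis. For every finitary lifting of a countably presented set functor, behavioural distance is an analytic pseudometric and is characterized by a fragment of infinitary modal logic. This is optimal: we construct one finitary, locally non-expansive lifting of a finite polynomial functor whose final coalgebra contains every analytic pseudometric on Cantor space isometrically. For this lifting, distance zero on finite systems is $\Sigma^1_1$-complete, and no logic of bounded Borel rank is characteristic, whatever its modalities, connectives and truth values. Finally, behavioural distance on finite systems can be undecidable even for the canonical lifting of a finitely presented set functor.

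## 1 Introduction

The Hennessy-Milner theorem [11] explains every failure of bisimilarity between finitely branching systems by a modal formula. Its quantitative versions, for instance for probabilistic systems [5], do the same for *behavioural distance*: if two states have distance greater than $r$, then some real-valued formula differs on them by more than $r$.

Coalgebra makes it possible to ask for such theorems for all system types at once, by treating the type as a functor. In the two-valued case, the answer is complete. Schröder [18] has shown that *every* finitary set functor has a finitary modal logic that characterizes behavioural equivalence.

The quantitative theory has moved steadily towards the same generality. Forster, Goncharov, Hofmann, Nora, Schröder and Wild [7] prove a Hennessy-Milner theorem for functors on metric spaces that are *Kantorovich*, meaning that their distances are induced by predicate liftings. Goncharov et al. [8] show that these are precisely the functors that preserve isometries. They conclude that a functor has a characteristic logic if it

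- has a dense finitary subfunctor,
- acts non-expansively on morphisms, and
- preserves isometries.

The first two conditions limit branching and ensure continuity. The third has no counterpart in Schröder's theorem, and it might appear to come merely from the choice of the unit interval as the space of truth values. Indeed, *every* functor lifting is induced by predicate liftings over suitable other spaces of truth values [8]. This raises the question whether a sufficiently liberal notion of modality yields a Hennessy-Milner theorem for all finitary functors on metric spaces.

We answer this question in the negative, and identify the exact complexity of behavioural distance for finitary liftings.

1. For every finitary lifting of a countably presented set functor, behavioural distance is an *analytic* pseudometric. It is characterized by the non-expansive fragment of an infinitary modal logic (Section 3).
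2. Conversely, there is a single lifting $U$ of a finite polynomial functor whose final coalgebra contains *every* analytic pseudometric on Cantor space isometrically. The functor $U$ is finitary and locally non-expansive, and can be evaluated on finite spaces in polynomial time (Section 4).
3. Consequently, no logic of bounded Borel rank characterizes behavioural distance for $U$. Logics of finite modal depth fail already on one fixed finite system. Distance zero on finite systems is $\Sigma^1_1$-complete, and the terminal chain does not converge at any countable stage (Section 5).
4. Undecidability occurs even for the *canonical* lifting of a set functor given by finitely many operations and equations (Section 6).

The underlying mechanism is as follows. Under a functor that does not preserve isometries, the distance of two states may depend on the existence of further states in prescribed positions relative to their successors. These *witnesses* need not belong to the given system. Computing a distance thus involves a search through all behaviours, and we show that this search can verify arbitrary $\Sigma^1_1$ statements.

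Proofs are collected in the appendix.

**Related work.** General quantitative Hennessy-Milner theorems have been obtained for Kantorovich liftings [14], lax extensions [19], codensity liftings [13], Kantorovich functors [7, 8], and heterogeneous conformances [9]. In all these settings, distances are induced by modalities. Baldan et al. [3] define behavioural distance for arbitrary liftings, and use preservation of isometries to compute it inside a given system. Preservation of isometric embeddings is also a hypothesis in the metric version [1] of Worrell's theorem [20] that terminal chains of finitary functors converge in $\omega+\omega$ steps. Canonical liftings are due to Balan, Kurz and Velebil [2].

Sánchez Terraf [17] has shown that bisimilarity of countably *branching* systems is not Borel. Our lower bounds concern deterministic systems with finitely many states.

Several of our tools have precedents. High undecidability is familiar from greatest fixpoints of logic programs [4] and from recurrence problems [10]. What is new here is that such problems can be expressed by the metric on one-step behaviours alone. Analytic pseudometrics are studied by Cúth, Doucha and Kurka [6]. Our infinitary Hennessy-Milner theorem adapts the classical invariant separation argument [12]; Kurka [15] uses a related argument for lower semicontinuous pseudometrics.

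## 2 Preliminaries

We work in the category $\mathsf{PMet}$ of pseudometric spaces bounded by $1$ and non-expansive maps. In the terminology of [7], these are the symmetric $[0,1]_\oplus$-categories. Products carry the maximum metric, and different summands of a coproduct have distance $1$. Directed colimits are formed as in $\mathsf{Set}$ and carry the infimum of the distances.

A functor $F$ on $\mathsf{PMet}$ is a **lifting** of a set functor $T$ if it acts as $T$ on underlying sets and maps. It is **finitary** if it preserves directed colimits. It is **locally non-expansive** if $d(Ff,Fg)\le d(f,g)$ for parallel maps $f,g$, in the supremum metric.

For example, the identity functor has a lifting in which the distance of $x$ and $y$ is the infimum, over all finite chains from $x$ to $y$, of the longest step. This lifting is finitary and locally non-expansive, but does not preserve the isometry $\{0,1\}\hookrightarrow[0,1]$.

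As in [7], the **behavioural distance** on an $F$-coalgebra $\alpha\colon X\to FX$ is

$$\mathrm{bd}_\alpha(x,y)=\inf\{d_Y(f(x),f(y))\mid f\colon (X,\alpha)\to(Y,\alpha')\text{ a coalgebra morphism}\}.$$

If $F$ lifts $T$, we regard every $T$-coalgebra as an $F$-coalgebra with the discrete metric. A **finite system** is a finite coalgebra of this kind.

Let $T$ be finitary, with final coalgebra $\zeta\colon Z\to TZ$. For pseudometrics $d$ on $Z$, put $\Phi(d)(s,t)=d_{F(Z,d)}(\zeta s,\zeta t)$. The map $\Phi$ is monotone. Its least fixpoint $\delta$ is the supremum of the chain given by $\delta_0=0$, $\delta_{\beta+1}=\Phi(\delta_\beta)$, and suprema at limit ordinals.

**Lemma 1** ([3]). *For every $F$-coalgebra $(X,\alpha)$ with behaviour map $h\colon X\to Z$, we have $\mathrm{bd}_\alpha(x,y)=\delta(hx,hy)$.*

We identify a signature $\Sigma$ of operations of finite arity with its polynomial functor. Its final coalgebra is the set $\mathrm{Tr}$ of finite and infinite $\Sigma$-trees. For countable $\Sigma$, this is a Polish space, whose basic open sets prescribe finitely many labels. A tree is **regular** if it is the behaviour of a state in a finite system. Streams of unary symbols are special trees.

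A set functor $T$ is **countably presented** if there is a componentwise surjective natural transformation $\Sigma\to T$ with $\Sigma$ countable. Then $\mathrm{Tr}$ is a $T$-coalgebra whose behaviour map is onto $Z$. We write $\delta$ also for the induced pseudometric on $\mathrm{Tr}$.

We use standard descriptive set theory [12, 16]. A set is **analytic** if it is a projection of a Borel set, and $\Sigma^1_1$ denotes the effective version of this notion. By Lusin's separation theorem, disjoint analytic sets are separated by a Borel set. A pseudometric $\rho$ on a Polish space is **analytic** if all sets $\{(x,y)\mid\rho(x,y)<r\}$ are analytic.

## 3 An Infinitary Hennessy-Milner Theorem

In this section, $F$ is any finitary lifting of a countably presented set functor $T$. Although $\delta$ is defined by a transfinite iteration on an uncountable set, an upper bound on a distance always has a countable certificate. This yields the following.

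**Proposition 2.** *The pseudometric $\delta$ on $\mathrm{Tr}$ is analytic.*

Consider the two-valued finitary modal logic of $T$ with Boolean connectives and one $n$-ary modality for each element of $T(2^n)$, $n<\omega$. It has countably many formulas, and two states satisfy the same formulas iff they are behaviourally equivalent [18].

We read these formulas as $\{0,1\}$-valued functions. Let $\mathcal L_{\omega_1}(T)$ be obtained from them and the rational constants in $[0,1]$ by closing under countable suprema and infima. A formula is **non-expansive** if its interpretation is non-expansive for $\delta$.

**Theorem 3** (Infinitary quantitative Hennessy-Milner theorem). *For all states $x,y$ of an $F$-coalgebra $(X,\alpha)$,*

$$\mathrm{bd}_\alpha(x,y)=\max\{|\varphi(x)-\varphi(y)| : \varphi\in\mathcal L_{\omega_1}(T)\text{ non-expansive}\}.$$

The theorem requires neither the Kantorovich property nor continuity of modalities. In return, the fragment is defined semantically, and the countable connectives may be nested to any countable depth. We will see that no bound on this depth is possible, and that no effective logic can replace the fragment.

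## 4 A Universal Functor Lifting

### 4.1 A machine

Fix a $\Sigma^1_1$ set $\mathcal U\subseteq(2^\omega)^4$ that is universal in the following standard sense. Every analytic subset of $(2^\omega)^3$ is a section $\mathcal U_p=\{(\xi,\eta,\theta)\mid(p,\xi,\eta,\theta)\in\mathcal U\}$, and the $\Sigma^1_1$ subset with index $e$ is $\mathcal U_{1^e0^\omega}$.

By the normal form theorem, $x\in\mathcal U$ iff $\exists f\in\omega^\omega\,\forall n\,P(x{\restriction}n,f{\restriction}n)$ for a decidable predicate $P$. Let $M$ be a nondeterministic one-tape Turing machine that holds its four input streams on read-only tracks, guesses $f(0),f(1),\dots$, and tests $P$ after each guess. It halts if a test fails. After each successful test, it enters a *marked* state with its head on the leftmost cell. Thus $x\in\mathcal U$ iff some run on $x$ is marked infinitely often.

Let $B$ be the finite alphabet consisting of the bits $0,1$, a letter $\dagger$, and the cell descriptions of $M$ (a tape symbol, possibly with a state). Configurations are streams in $B^\omega$. A stream is **marked** if its first letter carries a marked state. We define three relations on $B^\omega$.

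- $\mathsf{Step}(c,c')$ holds if $c'$ is a successor of the configuration $c$, or if $c=c'$ is a stream of cells without a state.
- $\mathsf{Call}(c,u)$ holds if $c$ is marked and $u=\dagger c'$ for some $c'$ with $\mathsf{Step}(c,c')$.
- $\mathsf{Init}(p,\xi,\eta,\theta,u)$ holds if $p,\xi,\eta,\theta\in2^\omega$ and $u=\dagger c$, where $c$ is the initial configuration on this input.

Let $\mathsf{Rec}$ be the set of streams that start an infinite $\mathsf{Step}$-path with infinitely many marked members.

A **safety automaton** is a finite deterministic automaton with a partial transition function. It accepts the streams on which its run never gets stuck. Each of the three relations, read as a set of streams of tuples, is recognized by a safety automaton. Such an automaton needs only a bounded window and a record of whether it has passed the head.

### 4.2 Signature and rules

The finite set $\Gamma$ of **letters** is the disjoint union of $B$, the tuple alphabets $B^2$ and $B^5$, the **link letters** $\langle b,i\rangle$, and the **guard letters** $\#_{i,\iota}$. Here $b\in B$, $1\le i\le5$, and $\iota\in\{0,1\}$.

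We define a symmetric **adjacency** relation on $\Gamma$. The link letter $\langle b,i\rangle$ is adjacent to $b$, to each tuple with $i$-th entry $b$, and to $\#_{i,0}$ and $\#_{i,1}$. There are no other adjacencies.

Take the disjoint union of safety automata for $B^\omega$, for the three relations, and for each of the singletons $\{\#_{i,\iota}^\omega\}$, each reading only its own alphabet. Write $Q$ for its set of states, $q\cdot\gamma$ for transitions, and $q_L$ for the initial state of the language $L$. Put $K=(Q\times\{0,1\})\cup\{g,v\}$. The finite signature $\Sigma$ consists of

- the letters, as unary symbols;
- the elements of $K$, each taking a $K$-indexed tuple $\bar k$ of arguments;
- a symbol $o$, taking arguments $(\bar k,p,x)$.

We describe configurations of witnesses by finite graphs on variables. For a language $L$ as above, $\mathrm{test}(x,L)$ consists of the two edges from $x$ to $k_{(q_L,0)}$ and $k_{(q_L,1)}$.

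For each of the three relations $R$, of arity $m$, the graph $R[x_1,\dots,x_m]$ uses fresh variables $w,y_i,h_{i,\iota}$. It consists of $\mathrm{test}(w,R)$ and, for all $i\le m$ and $\iota\in\{0,1\}$,

- $\mathrm{test}(x_i,B^\omega)$ and $\mathrm{test}(h_{i,\iota},\{\#_{i,\iota}^\omega\})$;
- edges from $y_i$ to each of $x_i$, $w$, $h_{i,0}$, $h_{i,1}$.

The intention is that $w$ is the stream of tuples formed from $x_1,\dots,x_m$, and that $y_i$ compares its $i$-th track with $x_i$.

A **rule** consists of two terms $\sigma(\bar x)$ and $\tau(\bar y)$, with $\sigma\ne\tau$ and pairwise distinct variables, together with a finite bipartite graph that has $\bar x$ on the left and $\bar y$ on the right. The remaining variables of the graph are its **witnesses**. We use the following rules.

- **(R1)** For adjacent letters $\gamma,\gamma'$: the terms $\gamma(x)$ and $\gamma'(y)$, with the edge $\{x,y\}$.
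- **(R2)** If $q\cdot\gamma$ is defined and $\iota\in\{0,1\}$: the terms $\gamma(x)$ and $(q,\iota)(\bar k)$, with the edge $\{x,k_{(q\cdot\gamma,\iota)}\}$.
- **(R3$_n$)** For $n<\omega$: the terms $\dagger(c_0)$ and $g(\bar k)$, with the graph
$$\bigcup_{j<n}\mathsf{Step}[c_j,c_{j+1}]\ \cup\ \mathsf{Call}[c_n,u]\ \cup\ \{\{u,k_g\}\}.$$

In (R3$_n$), the right side of the bipartition consists of $\bar k$ and the variables of the form $y_i$. Finally, let $G_o$ be the graph $\mathsf{Init}[p,x,y,z,u]$ together with the edges $\{u,k_g\}$ and $\{z,k_v\}$.

### 4.3 The functor

Given a valuation of the variables of a graph $G$ in a pseudometric space, write $\|G\|$ for the largest distance between the ends of an edge. For a bit stream $\theta$, put $\mathrm{val}(\theta)=\sum_{j\ge0}\theta_j2^{-j-1}$.

**Definition 4.** Let $(X,d)$ be a pseudometric space. For every valuation of the variables in $X$, the following **moves** between elements of $\Sigma X$ are allowed, in both directions.

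| | Move | Cost |
|---|---|---|
| (M0) | $\sigma(\bar x)\leftrightarrow\sigma(\bar y)$ | $\max_i d(x_i,y_i)$ |
| (M1) | between the two terms of a rule with graph $G$ | $\max(\frac12,\Vert G\Vert)$ |
| (M2) | $b(x)\leftrightarrow v(\bar k)$, for a bit $b$ | $\frac{1+b}4+\frac12\max(\frac12,d(x,k_v))$ |
| (M3) | $o(\bar k,p,x)\leftrightarrow o(\bar k,p,y)$ | $\max(0,2\Vert G_o\Vert-1)$ |

The space $UX$ is the set $\Sigma X$, where the distance of two elements is the infimum of the total costs of finite sequences of moves between them, truncated at $1$.

**Proposition 5.** *$U$ is a finitary, locally non-expansive lifting of $\Sigma$. For finite $X$ with rational distances, $UX$ is computable in polynomial time.*

We now analyse the behavioural distance $\delta$ of $U$ on $\mathrm{Tr}$. Two trees are **near** if their distance is less than $1$. A tree is **plain** if it does not contain $o$. The **anchors** $\bar a=(a_\kappa)_{\kappa\in K}$ are the regular plain trees defined by $a_\kappa=\kappa(\bar a)$.

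The first lemma shows that the triangle inequality creates no unintended shortcuts.

**Lemma 6.** *Let $s$ be plain and let $t$ be any tree.*

1. *If $s\ne t$, then $\delta(s,t)\ge\frac12$.*
2. *If $s$ is near $t$, then one of the following holds:*
   - *(i) $s$ and $t$ have the same root, and their corresponding children are near;*
   - *(ii) $s$ and $t$ are the two terms of an instance of a rule in which every edge joins near trees;*
   - *(iii) one of the two roots is $v$ and the other is a bit.*
3. *If $t\ne s$ is plain and near $s$, then $\delta(s,t)$ is the infimum of the costs of single moves between them.*

Witnesses range over all trees. The next lemma shows that the anchors force them into the intended shape.

**Lemma 7.**

1. *Two streams are near iff their letters are equal or adjacent at every position. In this case, their distance is at most $\frac12$.*
2. *A tree is near both $a_{(q,0)}$ and $a_{(q,1)}$ iff it is a stream accepted from $q$. In this case, both distances are at most $\frac12$.*
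3. *A tree that is near both $\#_{i,0}^\omega$ and $\#_{i,1}^\omega$ is a stream of link letters with index $i$.*
4. *Let $R$ be one of the three relations, and fix $\bar k=\bar a$ and trees $\bar x$. If $R(\bar x)$ holds, then some valuation of the remaining variables gives $\|R[\bar x]\|\le\frac12$. Otherwise, every valuation gives $\|R[\bar x]\|=1$.*
5. *For $\theta\in2^\omega$, we have $\delta(\theta,a_v)=\frac12(1+\mathrm{val}(\theta))$.*

The rules (R3$_n$) simulate finite stretches of a run, and the fixpoint repeats them indefinitely. Define $W_0=B^\omega$, and take intersections at limit ordinals. Let $W_{\beta+1}$ consist of those $c_0$ for which there is a $\mathsf{Step}$-path $c_0,\dots,c_n,c'$ with $c_n$ marked and $c'\in W_\beta$. Then $\mathsf{Rec}\subseteq W_\beta$ for all $\beta$.

**Lemma 8.** *Let $c\in B^\omega$. If $c\in W_\beta$, then $\delta_\beta(\dagger c,a_g)\le\frac12$. Moreover, $\delta(\dagger c,a_g)\le\frac12$ if $c\in\mathsf{Rec}$, and $\delta(\dagger c,a_g)=1$ otherwise.*

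For $p,\xi\in2^\omega$, put $t_p(\xi)=o(\bar a,p,\xi)$. The map $t_p\colon2^\omega\to\mathrm{Tr}$ is continuous and injective, and $t_p(\xi)$ is regular when $p$ and $\xi$ are ultimately periodic. Our main result reads as follows.

**Theorem 9** (Universality). *For every analytic pseudometric $\rho\le1$ on $2^\omega$, there is $p\in2^\omega$ such that*

$$\delta(t_p(\xi),t_p(\eta))=\rho(\xi,\eta)\qquad\text{for all }\xi,\eta\in2^\omega.$$

*If the set $\{(\xi,\eta,\theta)\mid\rho(\xi,\eta)<\mathrm{val}(\theta)\}$ is $\Sigma^1_1$ with index $e$, then one can take $p=1^e0^\omega$.*

Together with Proposition 2, this gives an exact description of the distances that can occur.

**Corollary 10.** *A pseudometric $\rho\le1$ on $2^\omega$ is the pullback, along a continuous map $2^\omega\to\mathrm{Tr}$, of the behavioural distance of some finitary lifting of a countably presented functor iff it is analytic.*

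In particular, every analytic equivalence relation on $2^\omega$ reduces continuously to the relation of having distance zero for $U$.

## 5 Limits of Expressivity

We deliberately use a very broad notion of logic. A **property** is any function $f\colon\mathrm{Tr}\to[0,1]$. The formulas of a coalgebraic logic are invariant under coalgebra morphisms, and hence denote properties. The logic is adequate precisely when these properties are non-expansive for $\delta$. Truth values in another pseudometric space are covered by composing with the distance to a fixed value.

A formula of modal depth $n$ depends only on the first $n$ levels of a tree, whatever its modalities and connectives are. It therefore denotes a continuous property, and so does a uniform limit of such formulas. Countable suprema and infima lead to Borel properties. We say that $f$ has **rank at most $\beta$** if preimages of open sets under $f$ are $\boldsymbol\Sigma^0_\beta$.

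**Theorem 11.** *For every countable ordinal $\beta\geq1$, there are trees $s,t$ with $\delta(s,t)=1$ such that $f(s)=f(t)$ for all non-expansive properties $f$ of rank at most $\beta$. If $\beta$ is computable, then $s$ and $t$ can be chosen as behaviours of states in a finite system.*

Thus the unbounded nesting in Theorem 3 is necessary. Already the case $\beta=1$ gives two states of one finite system that have maximal distance, but agree on every formula of every adequate logic of finite modal depth. In particular, preservation of isometries cannot be dropped from the Hennessy-Milner theorem of [7, 8], even if arbitrary new modalities are admitted.

Fixpoint operators or other effective extensions do not help either.

**Theorem 12.** *Given a finite system $(X,\alpha)$ for $U$ and states $x,y$, the problem whether $\mathrm{bd}_\alpha(x,y)=0$ is $\Sigma^1_1$-complete. Hardness holds under the promise that the distance is $0$ or $1$.*

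If formulas are coded by natural numbers and their values on finite systems are arithmetically definable, then logical indistinguishability is arithmetical. By Theorem 12, no such logic is characteristic. Likewise, the distance cannot be approximated algorithmically within any error below $\frac12$.

Finally, the usual iterative construction of the distance is not completed at any countable stage.

**Theorem 13.** *For $U$, we have $\delta_\beta\ne\delta$ for every countable ordinal $\beta$. The terminal chain of $U$ does not converge at any countable stage.*

## 6 Canonical Liftings

The lifting $U$ was designed for its purpose. We now show that undecidability also arises when the lifting is the standard one and only the set functor is chosen.

Let $T$ be presented by a signature and by *flat* equations, that is, equations between single operations applied to variables. The **canonical lifting** $\overline T$ equips $TX$ with the largest pseudometric bounded by $1$ that makes all operations $X^n\to TX$ non-expansive (cf. [2]). Explicitly, its distances are computed from sequences of moves of type (M0) between representing terms. It is the largest locally non-expansive lifting of $T$, and so does not depend on the presentation.

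Let $C=\{0,1,2,3\}$ be the four-point cycle, with distance $\frac12$ between neighbours and $1$ between opposite points. In a coalgebra for $C+\overline T$, every state either terminates with an output in $C$ or makes a $T$-transition.

**Theorem 14.** *Consider the problem of deciding, for two states of a finite system for $C+\overline T$, whether their behavioural distance is at most $\frac12$ or equal to $1$.*

1. *The problem is undecidable for some $T$ presented by a finite signature and finitely many flat equations.*
2. *The problem is $\Sigma^1_1$-hard for some $T$ presented by a computable signature and a computable set of flat equations.*

The functor in the first claim preserves finite sets, and behavioural *equivalence* of its finite systems is decidable by partition refinement. The undecidability comes entirely from passing to distances.

## 7 Conclusions and Further Work

We have shown that the two-valued expressiveness theorem for all finitary functors has no finitary analogue on pseudometric spaces. The behavioural distances of finitary liftings of countably presented functors are analytic, every analytic pseudometric on Cantor space occurs, and the Borel properties that characterize these distances must in general have unbounded rank. The obstruction is independent of how modalities are defined.

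Our functors are constructed examples. The Hausdorff and Kantorovich liftings preserve isometries and are unaffected. It remains open whether undecidability occurs for the canonical lifting of a set functor already used in modelling. We have also treated only symmetric distances with truncated addition. The construction uses the gap between $\frac12$ and $\frac12+\frac12$ in an essential way, so ultrametrics and simulation preorders would need a separate analysis.

## A Appendix: Omitted Proofs

### A.1 Proof of Lemma 1

Since $h=\zeta^{-1}\cdot Th\cdot\alpha$, transfinite induction shows that $h\colon X\to(Z,\delta_\beta)$ is non-expansive for every $\beta$. Hence $(Z,\delta,\zeta)$ is a final $F$-coalgebra. The morphism $h$ factors through every coalgebra morphism out of $X$ by a non-expansive map, so it attains the infimum defining $\mathrm{bd}_\alpha$. ∎

### A.2 Proof of Proposition 2

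For trees $s,t$, let $X_{s,t}$ be the $T$-coalgebra of their nodes. We claim that $\delta(s,t)<r$ iff there are an $F$-coalgebra $(N,e,\alpha)$ with $1\le N\le\omega$ and a morphism $X_{s,t}\to N$ under which the two roots have distance less than $r$.

Sufficiency follows from Lemma 1. For necessity, choose for each $z\in Z$ a term in $\Sigma Z$ representing $\zeta z$. The space $(Z,\delta)$ is the directed colimit of its finite subspaces, and $F$ is finitary. Hence $\delta(z,z')=d_{FZ}(\zeta z,\zeta z')$ is the infimum of the distances of the chosen terms in $FY$, where $Y$ ranges over the finite subspaces containing their arguments. Countably many $Y$ suffice to obtain this infimum.

Start with the behaviours of all nodes of $s$ and $t$. In $\omega$ rounds, add the arguments of the chosen terms and these subspaces $Y$, for all pairs of points obtained so far. The result is a countable subspace of $Z$ on which the chosen terms define a non-expansive coalgebra structure. The behaviour map of $X_{s,t}$ restricts to a morphism into it, because $T$ preserves injections with non-empty domain. This morphism realizes $\delta(s,t)$ exactly, which proves the claim.

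For fixed $N$, the set $TN$ is countable. So $e$, $\alpha$ and the morphism can be coded in a Polish space, and the morphism condition is Borel. It remains to show that non-expansiveness of $\alpha$ is Borel. For this it suffices that $e\mapsto d_{F(N,e)}(a,b)$ is upper semicontinuous for all $a,b\in TN$.

By finitarity, this function is an infimum of the corresponding functions for finite subspaces, so we may assume that $N$ is finite. Put $e_k=\min(1,e+1/k)$ off the diagonal. Then $(N,e)$ is the colimit of the spaces $(N,e_k)$, so $d_{F(N,e_k)}(a,b)$ decreases to $d_{F(N,e)}(a,b)$. Every pseudometric $e'$ sufficiently close to $e$ satisfies $e'\le e_k$, and hence $d_{F(N,e')}\le d_{F(N,e_k)}$. This gives upper semicontinuity. ∎

### A.3 Proof of Theorem 3

By Lemma 1, it suffices to find, for given trees $s,t$, a non-expansive formula $\varphi$ with $\varphi(s)=0$ and $\varphi(t)=\delta(s,t)$.

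*Interpolation.* Let $l\le m$ be functions $\mathrm{Tr}\to[0,1]$ such that the sets $\{l>q\}$ and $\{m<q\}$ are analytic for all rational $q\in(0,1)$. By Lusin's theorem, choose Borel sets $A_q\supseteq\{l>q\}$ disjoint from $\{m<q\}$. Then $f(x)=\sup\{q\mid x\in A_q\}$, with $\sup\emptyset=0$, is Borel and satisfies $l\le f\le m$.

*A non-expansive Borel function.* Put $m=\delta(s,-)$ and $l_0=\max(0,\delta(s,t)-\delta(t,-))$. By Proposition 2 and the triangle inequality, interpolation applies. Given $l_n$, choose a Borel function $f_n$ with $l_n\le f_n\le m$, and put

$$l_{n+1}(x)=\sup_z\,(f_n(z)-\delta(z,x)).$$

This function is non-expansive. It satisfies $f_n\le l_{n+1}\le m$, since $m$ is non-expansive. The sets $\{l_{n+1}>q\}$ are analytic by Proposition 2, so the construction continues. The function $f=\sup_nf_n=\sup_nl_n$ is both Borel and non-expansive, and $f(s)=0$, $f(t)=\delta(s,t)$.

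*Definability.* Enumerate the two-valued finitary formulas, and let $\mathrm{th}\colon\mathrm{Tr}\to2^\omega$ send a tree to its theory. This map is continuous, and its kernel is behavioural equivalence. Behaviourally equivalent trees have distance zero, so the images of $\{f>q\}$ and $\{f\le q\}$ under $\mathrm{th}$ are disjoint analytic sets. By Lusin's theorem, $\{f>q\}$ is the preimage of a Borel subset of $2^\omega$.

Such a preimage is built from finitary formulas by countable unions and intersections. Its indicator function is therefore a formula $\varphi_q$. Finally, $f=\sup_q\min(q,\varphi_q)$. ∎

### A.4 Proof of Proposition 5

The cost of each move is a monotone continuous function of finitely many distances. By monotonicity, non-expansive maps send moves to moves of no greater cost, so $U$ is a functor. It is locally non-expansive by (M0).

The set functor $\Sigma$ preserves directed colimits. A finite sequence of moves, including its witnesses, involves finitely many points. In a directed colimit, it therefore lifts to some stage with an arbitrarily small increase in cost. Hence $U$ is finitary.

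Let $X$ be finite. Apart from the chain $c_0,\dots,c_n$ in (R3$_n$), all minimizations involve a bounded number of variables at a time. Minimization over the chain is a bottleneck path problem on $X$. The distances in $UX$ are then shortest path lengths in a graph of polynomial size. ∎

### A.5 Proof of Lemma 6

Since $\delta=\Phi(\delta)$, distances between trees are computed by moves over $(\mathrm{Tr},\delta)$. Moves of types (M1) and (M2) cost at least $\frac12$. Moves of type (M3) involve only trees with root $o$. Consequently:

$(*)$ A sequence of moves of total cost $c<\frac12$ that starts at a root other than $o$ uses only (M0). It preserves the root and displaces each child by at most $c$.

1. We use induction on the least depth at which $s$ and $t$ differ. Suppose $\delta(s,t)<\frac12$. By $(*)$, the roots agree, and corresponding children have distance less than $\frac12$. This contradicts the induction hypothesis for a child in which the trees differ.

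2. If $s=t$, then (i) holds. Otherwise, take a sequence from $s$ to $t$ of total cost less than $1$ whose first move leads to some $s'\ne s$. By part 1, this move has cost $c\ge\frac12$, so the remainder has cost $c'<\frac12$. The root of $s'$ is not $o$. By $(*)$, the tree $t$ has the same root as $s'$, and its children are within $c'$ of those of $s'$.

   If the first move has type (M0), we obtain (i). If it has type (M2), we obtain (iii). If it has type (M1), replace the children of $s'$ by those of $t$ in the valuation. The graph is bipartite, so at most one end of each edge changes. All edges then have length at most $c+c'<1$, which gives (ii).

3. In the argument for part 2, we have $\delta(s',t)<\frac12$. If $t$ is plain, then $s'=t$ by part 1, so the first move alone leads from $s$ to $t$. ∎

### A.6 Proof of Lemma 7

1. If two streams are near, then by Lemma 6.2 their first letters are equal or adjacent, and their tails are near. Iterating gives necessity.

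   Conversely, we show by induction on $\beta$ that $\delta_\beta\le\frac12$ on all pairs of streams with the stated property. The successor step uses (M0) or (R1). The initial and limit steps are immediate.

2. Let $z$ be near both anchors. By Lemma 6.2, its root is, for each $\iota$, either $(q,\iota)$ or a letter $\gamma$ for which $q\cdot\gamma$ is defined. Since $(q,0)\neq(q,1)$, it is such a letter. Case (ii) then applies to both anchors, with rule (R2). So the child of $z$ is near both $a_{(q\cdot\gamma,0)}$ and $a_{(q\cdot\gamma,1)}$. Iterating shows that $z$ is a stream accepted from $q$.

   The converse, with the bound $\frac12$, follows by induction on $\beta$ using (R2), simultaneously for all $q$.

3. The root of a tree near $\#_{i,\iota}^\omega$ is either $\#_{i,\iota}$, a link letter with index $i$, or a symbol $(q,\iota')$ with $q$ in the automaton for $\{\#_{i,\iota}^\omega\}$. The automata are disjoint, so only the link letters are possible for both values of $\iota$. By (R1), the child is again near both streams, and we iterate.

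4. Suppose that $R(\bar x)$ holds. Let $w$ be the stream of tuples formed from $\bar x$. Let $y_i$ have the letter $\langle b,i\rangle$ wherever $x_i$ has the letter $b$, and let $h_{i,\iota}=\#_{i,\iota}^\omega$. By parts 1 and 2, all edges have length at most $\frac12$.

   Conversely, suppose that all edges join near trees. By part 2, we have $x_i\in B^\omega$, $w\in R$, and $h_{i,\iota}=\#_{i,\iota}^\omega$. By part 3, $y_i$ is a stream of link letters with index $i$. By part 1, applied to $(y_i,x_i)$ and $(y_i,w)$, the stream $x_i$ is the $i$-th track of $w$. Hence $R(\bar x)$ holds.

5. Write $\theta=b\theta'$. The only move between $\theta$ and $a_v$ has type (M2), and it costs at most $1$. Lemmas 6.1 and 6.3 give

$$\delta(\theta,a_v)=\tfrac{1+b}4+\tfrac12\,\delta(\theta',a_v).$$

This recursion has a unique bounded solution, and $\frac12(1+\mathrm{val}(\theta))$ is a solution. ∎

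### A.7 Proof of Lemma 8

We prove the first claim by induction on $\beta$. Only the successor step requires an argument. Let $c_0\in W_{\beta+1}$, as witnessed by $c_0,\dots,c_n,c'$, and put $u=\dagger c'$.

By Lemma 7.4, the remaining variables of (R3$_n$) can be chosen so that all edges of the $\mathsf{Step}$ and $\mathsf{Call}$ graphs have length at most $\frac12$ under $\delta$, and hence under $\delta_\beta\le\delta$. The edge from $u$ to $a_g$ has $\delta_\beta$-length at most $\frac12$ by the induction hypothesis. Thus $\delta_{\beta+1}(\dagger c_0,a_g)\le\frac12$.

Since $\mathsf{Rec}\subseteq W_\beta$ for all $\beta$, we obtain $\delta(\dagger c,a_g)\le\frac12$ for $c\in\mathsf{Rec}$.

Conversely, let $\dagger c$ be near $a_g$. By Lemma 6.2, some rule (R3$_n$) has an instance with $c_0=c$ and $\bar k=\bar a$ in which all edges join near trees. By Lemma 7.4, there is a $\mathsf{Step}$-path $c_0,\dots,c_n,c'$ such that $c_n$ is marked and $u=\dagger c'$. Moreover, $\dagger c'$ is near $a_g$. Iterating produces a path with infinitely many marked members, so $c\in\mathsf{Rec}$. ∎

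### A.8 Proof of Theorem 9

The set $\{(\xi,\eta,\theta)\mid\rho(\xi,\eta)<\mathrm{val}(\theta)\}$ is analytic, and hence equals $\mathcal U_p$ for some $p$. In the effective case, we take $p=1^e0^\omega$.

Consider a move of type (M3) between $o(\bar a,p,x)$ and $o(\bar a,p,y)$. If it costs less than $1$, then $\|G_o\|<1$. By Lemma 7.4, the trees $x,y,z$ are then bit streams, and $u=\dagger c$ for the initial configuration $c$ on $(p,x,y,z)$. By Lemma 8, $c\in\mathsf{Rec}$, which means that $\rho(x,y)<\mathrm{val}(z)$. By Lemma 7.5, the cost is at least

$$2\delta(z,a_v)-1=\mathrm{val}(z)>\rho(x,y).$$

Conversely, suppose that $\rho(\xi,\eta)<\mathrm{val}(\theta)$. The same lemmas give a valuation with $x=\xi$, $y=\eta$, $z=\theta$ in which all edges other than $\{z,k_v\}$ have length at most $\frac12$. The resulting move costs exactly $\mathrm{val}(\theta)$. Since $\mathrm{val}$ maps onto $[0,1]$, we obtain $\delta(t_p(\xi),t_p(\eta))\le\rho(\xi,\eta)$.

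For the reverse inequality, let $P=t_p[2^\omega]$. Only (M0) and (M3) apply to members of $P$. Any move between $P$ and its complement costs at least $\frac12$:

- for (M3), this was shown above;
- for (M0), the move changes a plain child, so Lemma 6.1 applies.

Thus a sequence between members of $P$ that leaves $P$ costs at least $1$.

Within $P$, every move between $t_p(\xi)$ and $t_p(\eta)$ costs at least $\rho(\xi,\eta)$. For (M3), this was shown above. For (M0) with $\xi\ne\eta$, the cost is $1$ by Lemma 7.1, because the two bits are not adjacent. The triangle inequality for $\rho$ completes the proof. ∎

### A.9 Proof of Theorem 11

We may assume that $\beta\ge2$. Since the Borel hierarchy is strict, there is a Borel set $A\subseteq2^\omega$ that is not $\boldsymbol\Sigma^0_\beta$. If $\beta$ is computable, we may take $A$ to be $\Delta^1_1$ [16]. Changing finitely many points preserves these properties, so we can arrange that $0^\omega\in A$ and $1^\omega\notin A$.

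Let $\rho(\xi,\eta)=0$ if $\xi$ and $\eta$ are both inside or both outside $A$, and $\rho(\xi,\eta)=1$ otherwise. Take $p$ from Theorem 9, and put $s=t_p(0^\omega)$ and $t=t_p(1^\omega)$. Then $\delta(s,t)=1$. For computable $\beta$, the stream $p$ is ultimately periodic, so both trees are regular.

If $f$ is non-expansive, then $f\cdot t_p$ is constant on $A$ and constant on its complement. If $f(s)\ne f(t)$, it follows that $A$ is the preimage of an open set under $f\cdot t_p$. As $t_p$ is continuous, $f$ cannot then have rank at most $\beta$. ∎

### A.10 Proof of Theorem 12

For membership, the construction in A.2 shows that $\mathrm{bd}_\alpha(x,y)=0$ iff there are a countable $U$-coalgebra and a morphism into it under which $x$ and $y$ have distance zero. By Definition 4, this is an arithmetical condition on a code of these data. So the problem is in $\Sigma^1_1$.

For hardness, let $S\subseteq\omega$ be $\Sigma^1_1$-complete. Let $\rho_n$ be the zero pseudometric on $2^\omega$ if $n\in S$, and the discrete metric otherwise. Then

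$$\rho_n(\xi,\eta)<\mathrm{val}(\theta)\iff\mathrm{val}(\theta)>0\ \text{ and }\ (\xi=\eta\text{ or }n\in S).$$

An index $e$ of this $\Sigma^1_1$ set is computable from $n$. So is a finite system with states whose behaviours are $t_p(0^\omega)$ and $t_p(1^\omega)$, where $p=1^e0^\omega$. By Theorem 9, their distance is $0$ if $n\in S$ and $1$ otherwise. ∎

### A.11 Proof of Theorem 13

The relation $\mathsf{Step}$ is a finite union of graphs of partial Borel maps. Hence $W_\beta$ is Borel for every countable $\beta$. If $\delta_\beta=\delta$, then Lemma 8 gives $W_\beta\subseteq\mathsf{Rec}$, so $\mathsf{Rec}=W_\beta$ is Borel. But $\mathcal U$ is a continuous preimage of $\mathsf{Rec}$, and a universal analytic set is not Borel.

From stage $\omega$ on, the terminal chain of $U$ consists of spaces $(\mathrm{Tr},\varepsilon_\beta)$, with $\varepsilon_{\beta+1}=\Phi(\varepsilon_\beta)$ and suprema at later limits. By induction on $n$, the projection $(\mathrm{Tr},\delta_n)\to U^n1$ is non-expansive. Hence $\varepsilon_\omega\le\delta_\omega$, and so $\varepsilon_\beta\le\delta_\beta$ for all $\beta\ge\omega$.

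If the chain converged at a countable stage $\beta$, which we may take to be infinite, then $\varepsilon_\beta$ would be a fixpoint of $\Phi$. This would give $\delta\le\varepsilon_\beta\le\delta_\beta$, a contradiction. ∎

### A.12 Proof of Theorem 14

We treat both claims together. Let $\Sigma_0$ be the signature of Section 4.2 without $o$ and $v$, with $v$ also removed from $K$. We use the rules (R1), (R2), and (R3$_n$) for $n\in I$.

- For claim 2, we take $I=\omega$ and keep the machine $M$.
- For claim 1, we take $I=\{0\}$ and omit $\mathsf{Init}$. We let $M$ be a deterministic machine with undecidable halting problem, and declare every stream to be marked. Then $\mathsf{Rec}$ consists of the streams that start an infinite $\mathsf{Step}$-path, and we use only $n=0$ in the definition of $W_{\beta+1}$.

*The presentation.* Give each symbol of $\Sigma_0$ four additional **marker** arguments, indexed by $C$. In each rule, join the left marker $m_i$ to the right marker $m'_j$ whenever $d_C(i,j)\le\frac12$. Join every argument that lies on no edge to a fresh witness on the opposite side.

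For each rule $r$, with terms $\sigma(\bar x,\bar m)$ and $\tau(\bar y,\bar m')$, add an operation $r$ with one argument for every edge $e$ of its graph. Impose the two equations

$$r\big((\text{left end of }e)_e\big)=\sigma(\bar x,\bar m),\qquad r\big((\text{right end of }e)_e\big)=\tau(\bar y,\bar m').$$

Let $T$ be the functor so presented. The presentation is finite for claim 1 and computable for claim 2.

An $r$-term that is an instance of one of its equations determines the term on the other side, since every argument lies on an edge. If it is an instance of both equations, then all markers are equal, since the graph on the markers is connected.

Call a $\Sigma_0$-term **proper** if its markers are not all equal. It follows that a proper term is equivalent only to itself and to the $r$-terms directly equated with it. Call an $r$-term **stray** if it is an instance of neither of its equations. A stray term is equivalent only to itself.

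*The final coalgebra.* Let $(Z,\delta)$ be the final coalgebra of $C+\overline T$. By transfinite induction, $\delta$ takes values in $\{0,\frac12,1\}$.

Moreover, $\delta$ separates points. Indeed, if $q$ is the quotient map of the relation $\delta=0$, then $Tq$ identifies any terms connected by moves of cost zero. So $q$ is a coalgebra morphism out of a final coalgebra, and is therefore injective.

Consequently, two near elements of $Z$ either both lie in $C$, or have representing terms with the same operation and near arguments. On $C$, the distance $\delta$ agrees with $d_C$.

We embed the $\Sigma_0$-trees into $Z$ by adding the **standard markers** $(0,1,2,3)$ at every node. This map is injective, since proper terms are not identified with each other.

*Replacement for Lemma 6.2.* Let $s$ be an embedded tree with root $\sigma$, and let $t\in Z$ be near $s$. We claim that one of the following holds:

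- $t$ is represented by a stray term of a rule involving $\sigma$;
- $t$ is represented by a proper term, and case (i) of Lemma 6.2 holds;
- $t$ is represented by a proper term with standard markers, and case (ii) of Lemma 6.2 holds.

To see this, take representatives of $s$ and $t$ with the same operation and near arguments.

If the operation is $\sigma$, then (i) holds. In this case $t$ is proper, because no element of $Z$ is near all four points of $C$.

Otherwise, the operation is a rule $r$, and the representative of $s$ is an instance of the equation for $\sigma$. If the representative of $t$ is not stray, it is an instance of one of the two equations. If it is an instance of the same equation, we again obtain (i), as every argument lies on an edge. If it is an instance of the other equation, then all edges of the rule join near elements, which is (ii). In this last case, the $j$-th marker of $t$ is near $j-1$, $j$ and $j+1$ modulo $4$, and so equals $j$. This proves the claim.

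*Transfer of the analysis.* We check that the proofs of Lemmas 7.1–7.4 and Lemma 8 remain valid for $Z$.

In Lemmas 7.2 and 7.3, an element $t$ is near two embedded trees whose roots are distinct and do not share a rule. It cannot be stray, since the rule of its unique representative would involve both roots. Hence $t$ is proper, and (ii) holds for both trees. In particular, its markers are standard. Iterating as before shows that $t$ unfolds in the same way as an embedded stream, and so equals that stream by finality.

All other uses of Lemma 6.2 in these proofs concern two embedded trees, neither of which is stray.

For the upper bounds, consider an instance of a rule between embedded trees whose original edges have $\delta_\beta$-length at most $\frac12$. The marker edges also have length at most $\frac12$, and each added witness can be chosen equal to its neighbour. The two corresponding $r$-terms are then related by a move of type (M0) of cost at most $\frac12$. Thus the inductions on $\beta$ apply unchanged.

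We conclude that $\delta(\dagger c,a_g)\le\frac12$ if $c\in\mathsf{Rec}$, and that $\delta(\dagger c,a_g)=1$ otherwise. For ultimately periodic $c$, both elements are behaviours of states in a finite system that is computable from a finite description of $c$.

For claim 1, take $c$ to be the initial configuration on a finite input. Then $c\in\mathsf{Rec}$ iff $M$ does not halt on that input.

For claim 2, take $c$ to be the initial configuration on $(1^e0^\omega,0^\omega,0^\omega,0^\omega)$. Then $c\in\mathsf{Rec}$ iff the $\Sigma^1_1$ set with index $e$ contains $(0^\omega,0^\omega,0^\omega)$, which is a $\Sigma^1_1$-complete condition on $e$. ∎
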